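\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\alph*)}}

\title{How Far the Laborde--Payan--Xuong Conjecture and the Directed Path Partition Conjecture Fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\lambda(D)$ for the largest number of vertices on a path of a digraph $D$. Ai, Wang and Zhao recently found digraphs in which no stable set meets all longest paths, refuting a conjecture of Laborde, Payan and Xuong and the case $q=1$ of the Directed Path Partition Conjecture. They asked whether the latter holds for $2\le q\le\lambda(D)-2$, and whether some set $A$ with $\lambda(D[A])$ bounded by an absolute constant always meets all longest paths. We answer both questions in the negative. For every $\ell$ we construct an oriented graph with $\lambda=\ell$ in which every set meeting all longest paths contains a tournament on $\Omega(\sqrt{\log\ell})$ vertices, and which violates the Directed Path Partition Conjecture for every $q$ with $1\le q\le\ell/14-1$. Conversely, in every digraph $D$ with $\lambda(D)=\ell$, some set $A$ with $\lambda(D[A])\le4\log_2\ell+6$ meets all longest paths. This set can be chosen among the last vertices of longest paths, and for such sets the logarithmic order is optimal.
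\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite digraphs without loops or parallel arcs, and we call a digraph an \emph{oriented graph} if it has no pair of opposite arcs. Paths and cycles are always directed. The \emph{order} $|P|$ of a path $P$ counts its vertices, and $\lambda(D)$ is the largest order of a path of $D$, or $0$ if $D$ is empty. A \emph{transversal} of $D$ is a set of vertices which meets every path of order $\lambda(D)$. For $A\subseteq V(D)$ we abbreviate $\lambda(D[A])$ to $\lambda(A)$, and we write $\chi(A)$ and $\omega(A)$ for the chromatic number and the clique number of the underlying graph of $D[A]$. Logarithms are to base $2$. Intervals consist of integers, so $(i,j]=\{i+1,\dots,j\}$, and we put $[n]=(0,n]$. For other notation see~\cite{BJG}.

By the Gallai--Hasse--Roy--Vitaver theorem, $\omega(A)\le\chi(A)\le\lambda(A)$. The following two conjectures would each have strengthened that theorem. The first is due to Laborde, Payan and Xuong~\cite{LPX}. The second is the Directed Path Partition Conjecture (DPPC), as formulated in~\cite{FADDO}.

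\begin{conjecture}\label{conj:LPX}
Every digraph has a stable transversal.
\end{conjecture}

\begin{conjecture}\label{conj:DPPC}
If $1\le q\le\lambda(D)-1$, then some $A\subseteq V(D)$ satisfies $\lambda(A)\le q$ and $\lambda(D-A)\le\lambda(D)-q$.
\end{conjecture}

Conjecture~\ref{conj:LPX} is the case $q=1$ of the DPPC. It is true for digraphs with a kernel~\cite{GGM} and for digraphs of stability number at most $2$~\cite{Havet}, and the DPPC is known for several classes of digraphs; see~\cite{FADDO,GH}. However, Ai, Wang and Zhao~\cite[Theorem~1.3]{AWZ} proved that for each $\ell\ge28$ some oriented graph with $\lambda=\ell$ has no stable transversal. They asked whether the DPPC survives for $2\le q\le\lambda(D)-2$~\cite[Question~5.2]{AWZ}, and whether every digraph has a transversal $A$ with $\lambda(A)$ at most an absolute constant~\cite[Question~5.3]{AWZ}.

On the positive side, the domination bound of Harutyunyan, Le, Newman and Thomass\'e \cite[Lemma~3.1]{HLNT} yields a transversal with $\chi(A)=O(\log n)$ in every digraph on $n$ vertices, but no bound in terms of $\lambda(D)$. Lei, Shi and Yang~\cite{LSY} mention a companion paper which bounds the number of stable sets needed to form a transversal. We have not seen that paper, and so cannot compare its bounds with ours.

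Our main result answers both questions of Ai, Wang and Zhao. Its hypothesis bounds only the clique number of $A$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for every positive integer $\ell$ there is an oriented graph $D_\ell$ with $O(\ell^4)$ vertices and $\lambda(D_\ell)=\ell$ which has the following properties. Let $q\in[\ell]$ and let $A\subseteq V(D_\ell)$ satisfy $\omega(A)\le q$.
\begin{enumerate}
\item We have $\lambda(D_\ell-A)\ge\ell-q+\min\bigl\{q,\ \bigl\lfloor c\sqrt{\log(\ell/q)}\bigr\rfloor\bigr\}$.
\item If $q\le\ell/14-1$, then $\lambda(D_\ell-A)\ge\ell-q+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For all large $\ell$, every transversal of $D_\ell$ contains a tournament on at least $\frac c2\sqrt{\log\ell}$ vertices. For every $\ell$, the oriented graph $D_\ell$ violates the DPPC for every $q\in[\ell-1]$ with $\min\{q,\ell-q\}\le\ell/14-1$.
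\end{corollary}

Thus no bounded number of stable sets suffices to meet all longest paths. Moreover, the DPPC fails for $q=2$ as soon as $\ell\ge42$, and it fails by an unbounded margin when both $q$ and $\ell/q$ tend to infinity.

Our second result limits the failure of Conjecture~\ref{conj:LPX}. Call a transversal \emph{terminal} if each of its vertices is the last vertex of a longest path. Up to reversing all arcs, the existence of a stable terminal transversal is a stronger form of Conjecture~\ref{conj:LPX}, which also goes back to~\cite{LPX}. For this form we obtain the exact order of magnitude.

\begin{theorem}\label{thm:upper}
\leavevmode
\begin{enumerate}
\item Every digraph $D$ with $\lambda(D)=\ell\ge1$ has a terminal transversal $A$ with $\lambda(A)\le4\log\ell+6$.
\item For every large $\ell$ there is an oriented graph with $\lambda=\ell$ in which every terminal transversal $A$ has $\omega(A)=\Omega(\log\ell)$.
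\end{enumerate}
\end{theorem}

For unrestricted transversals the correct order therefore lies between $\sqrt{\log\ell}$ and $\log\ell$, whether we measure $A$ by $\omega$, $\chi$ or $\lambda$. We have not been able to close this gap.

Here is an outline of the construction. Each vertex receives an interval of \emph{times} in $[\ell]$, its \emph{window}, and vertices with disjoint windows are joined by an arc. A set $A$ with $\omega(A)\le q$ then singles out at most $q$ times, and the window of each vertex of $A$ contains one of them. To lead a longest path past these times, we use a gadget whose vertices either have windows that end early or lie in tournaments, where $A$ has few vertices. This principle comes from~\cite{AWZ}, whose $14$-vertex gadget passes one time when $A$ is stable; we use that gadget for Theorem~\ref{thm:main}(b). For part~(a) we need a new gadget, which passes $w$ consecutive times when $A$ has clique number $k$, and whose size is nearly linear in $w$. Its ingredients are a tournament of Erd\H{o}s~\cite{Erdos} and the reduction from satisfiability to Hamiltonian paths in Sipser's book~\cite{Sipser}.

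Section~\ref{sec:core} describes the core of the gadget, and Section~\ref{sec:gadget} completes the gadget. Windows and blocks are introduced in Section~\ref{sec:blocks}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. We close with remarks and questions in Section~\ref{sec:remarks}.

\section{The core}\label{sec:core}

In this section and the next, $k$ and $w$ are positive integers, and all implicit constants are absolute. By a theorem of Erd\H{o}s~\cite{Erdos}, there is a tournament $F$ with vertex set $[m]$, where $m=2^{O(k)}$, in which every set of at most $3k$ vertices has a common out-neighbour. Put
\[
s=\lfloor\log w\rfloor,\qquad m'=mk(s+1)+1,\qquad W=k2^{s+2},
\]
and note that $W\ge w$.

The \emph{core} is the following oriented graph $\Gamma$ with vertex weights $\beta$. Start with $mm'$ disjoint paths, called \emph{tracks},
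\[
P_{a,b}=e_{a,b}\ \ v_{a,b}^{s,1}\cdots v_{a,b}^{s,2k}\ \ v_{a,b}^{s-1,1}\cdots v_{a,b}^{s-1,2k}\ \ \cdots\ \ v_{a,b}^{0,1}\cdots v_{a,b}^{0,2k}\ \ f_{a,b}
\qquad(a\in[m],\ b\in[m']).
\]
The vertex $v_{a,b}^{i,j}$ has weight $2^i$, and $e_{a,b}$ and $f_{a,b}$ have weight $1$. Then add arcs as follows.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For $a\in[m]$ and $0\le i\le s$, turn $S_{a,i}=\{v_{a,b}^{i,j}:b\in[m'],\ j\in[2k]\}$ into a transitive tournament, with arcs going upwards in the lexicographic order of $(b,j)$.
\item For $b\in[m']$, turn $F_b=\{f_{a,b}:a\in[m]\}$ into a copy of $F$.
\end{enumerate}
We call the sets $S_{a,i}$ and $F_b$ \emph{cells}, and we put $X=\{e_{a,b}:a\in[m],\ b\in[m']\}$. No arc enters $X$ and no arc leaves a cell $F_b$. Every cycle lies in some $F_b$, so all vertices on cycles have weight $1$. Finally, $|V(\Gamma)|\le(2^k(s+1))^{O(1)}$, and every weight is at most $w$.

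A set $U\subseteq V(\Gamma)$ is \emph{admissible} if it is a disjoint union $V(Q)\cup B$, where for some $a$ and $b$
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B$ consists of exactly $k$ vertices from each cell;
\item $Q$ is a path formed by $P_{a,b}$ followed by $2k-1$ further vertices of $F_b$;
\item there is no arc from $V(Q)\cap F_b$ to $B$.
\end{enumerate}
Such a path $Q$ has weight $1+2k(2^{s+1}-1)+2k=W+1$. The vertices of a cell have equal weights, so all admissible sets have the same weight, which we denote by $\beta_0$.

The first lemma shows that $B$ is of no use to a path starting in $X$.

\begin{lemma}\label{lem:core-bound}
If $U$ is admissible, then every path of $\Gamma[U]$ which starts in $X$ has weight at most $W+1$.
\end{lemma}

\begin{proof}
Let $U=V(Q)\cup B$ as above. The path $P$ in question starts at $e_{a,b}$, and the second subscript never decreases along it. Suppose first that this subscript is always $b$. Then $P$ lies in $V(P_{a,b})\cup F_b$, and it can enter $F_b$ only at $f_{a,b}$. By~(iii) we have $V(P)\subseteq V(Q)$, and we are done.

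Otherwise the second subscript first increases along an arc inside some cell $S_{a,i}$. The part of $P$ before this arc lies on $P_{a,b}$ and has weight at most
\[
1+2k(2^s+\dots+2^i)=W+1-k2^{i+1}.
\]
The rest of $P$ avoids $Q$, so it lies in $B$. It is contained in $S_{a,i}\cup\dots\cup S_{a,0}\cup F_{b'}$ for some $b'$, and hence has weight at most $k(2^i+\dots+1)+k=k2^{i+1}$.
\end{proof}

The second lemma shows that $B$ can be prescribed.

\begin{lemma}\label{lem:core-choice}
If $B$ consists of exactly $k$ vertices from each cell, then there is a path $Q$, disjoint from $B$, which satisfies \textup{(ii)} and \textup{(iii)}.
\end{lemma}

\begin{proof}
For each $b\in[m']$, choose $r_1,\dots,r_{2k}\in F_b$ in turn so that $r_j$ is a common out-neighbour of $(B\cap F_b)\cup\{r_1,\dots,r_{j-1}\}$. Then $R_b=r_1\cdots r_{2k}$ is a path which avoids $B$ and sends no arc to $B$. Let $f_{a(b),b}$ be its first vertex.

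By the choice of $m'$, there is an $a$ such that $a(b)=a$ for more than $k(s+1)$ values of $b$. The cells $S_{a,0},\dots,S_{a,s}$ contain only $k(s+1)$ vertices of $B$ in total. Hence $P_{a,b}$ avoids $B$ for one of these values of $b$, and we take $Q=P_{a,b}\cup R_b$.
\end{proof}

\section{The gadget}\label{sec:gadget}

We now surround the core with a structure that forces every sufficiently long path to use up the complement of an admissible set before it finally enters $X$.

\begin{proposition}\label{prop:gadget}
There is an absolute integer $C\ge1$ with the following property. For all $k,w\ge1$ there are an oriented graph $G=G(k,w)$ with at most
\[
g(k,w)=\bigl(2^k\lfloor\log 2w\rfloor\bigr)^Cw
\]
vertices, a set $T\subseteq V(G)$, a vertex $\rho\notin T$ and an integer $E$ such that
\begin{enumerate}
\item every path starting at $\rho$ has order at most $E$, and order at most $E-w$ if it ends outside $T$;
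\item for every $A\subseteq T$ with $\omega(A)\le k$, some path of $G-A$ of order $E$ starts at $\rho$.
\end{enumerate}
\end{proposition}

We begin the construction by removing the weights. Obtain $Z$ from $\Gamma$ by replacing each vertex $v$ by a path $Z_v$ of order $\beta(v)$, and each arc $uv$ by all arcs from $Z_u$ to $Z_v$. We identify a vertex of weight $1$ with its path. Put $h=|V(Z)|$ and $T=V(Z)\setminus X$. Since vertices on cycles of $\Gamma$ have weight $1$, a path of $Z$ never returns to a path $Z_v$ which it has left. It therefore projects to a path of $\Gamma$ whose weight is at least its order.

List the vertices of $\Gamma$ as $v_1,\dots,v_N$, with the cells $F_b$ first and the remaining vertices in reverse topological order. Then
\begin{equation}\label{eq:order}
\text{if $i<j$ and $\Gamma$ has a path from $v_i$ to $v_j$, then $\beta(v_i)=\beta(v_j)=1$.}
\end{equation}

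Given $\Gamma$, $k$, $U$ and a candidate for $Q$, conditions (i)--(iii) can be checked in time polynomial in $N$. The Cook--Levin construction~\cite{Cook,Sipser} turns a polynomial-time verification into a formula of polynomial size whose satisfying assignments describe the accepting computations. It gives a formula $\Phi$ in conjunctive normal form, of size $N^{O(1)}$ and with variables $\xi_1,\dots,\xi_n$, where $n\ge N$, such that
\[
\text{$U$ is admissible}\iff\text{$U=\{v_i:i\le N,\ \xi_i\text{ is true}\}$ for some assignment satisfying $\Phi$.}
\]
We may assume that no variable occurs twice in a clause.

The rest of $G$ follows the pattern of~\cite[Theorem~7.46]{Sipser}. It consists of disjoint paths of order $h$, called \emph{nodes}. An arc said to enter a node ends at its first vertex, and an arc said to leave a node starts at its last vertex. We take nodes $J_0,\dots,J_n$, one \emph{clause node} for each clause, and one \emph{row} of nodes for each variable.

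Let $t$ be the number of clauses containing $\xi_i$, increased by $1$ if $i\le N$. Row $i$ has $3t+3$ nodes, numbered from left to right. Nodes $1$ and $3t+3$ are its \emph{ends}, the nodes $3j+2$ with $0\le j\le t$ are its \emph{separators}, and the pairs $\{3j,3j+1\}$ with $j\in[t]$ are its \emph{links}. We assign one link to each clause containing $\xi_i$, and the remaining link to $v_i$ if $i\le N$. In each link, one node is the \emph{tail} $x$ and the other is the \emph{head} $x'$. The tail is the left node if the link belongs to a clause in which $\xi_i$ occurs unnegated, and it is the right node in all other cases. The arcs are as follows.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Consecutive nodes of a row are joined in both directions, except that the link of $v_i$ has no arc from $x$ to $x'$.
\item Each end of row $i$ has an arc from $J_{i-1}$ and an arc to $J_i$.
\item The link of a clause has an arc from $x$ to the clause node and an arc from the clause node to $x'$.
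\item The link of $v_i$ has an arc from $x$ to the first vertex of $Z_{v_i}$ and an arc from the last vertex of $Z_{v_i}$ to $x'$.
\item There is an arc from $J_n$ to every vertex of $X$.
\end{enumerate}
We call the two arcs in (G3) or (G4) the \emph{outer arcs} of the link. Since $h\ge2$, the resulting digraph $G$ is an oriented graph. Let $\rho$ be the first vertex of $J_0$, let $\nu$ be the number of nodes, and put
\[
M=\nu h+h-\beta_0,\qquad E=M+W+1.
\]
As $\nu\le N^{O(1)}$ and $h\le Nw$, we have $|V(G)|=(\nu+1)h\le g(k,w)$ for a suitable $C$.

The next lemma is the main step. It needs some care because the path may end anywhere.

\begin{lemma}\label{lem:rigid}
Let $P$ be a path of $G$ which starts at $\rho$ and meets every node. Then there is an admissible set $U$ such that the vertices of $P$ before $J_n$ are exactly those of the other nodes and of the paths $Z_v$ with $v\notin U$.
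\end{lemma}

\begin{proof}
Let $\theta$ be the last node which $P$ meets. Every node except $J_0$ is entered by one arc of $P$. Every node except possibly $\theta$ is traversed completely and is left by one arc of $P$.

\medskip
\noindent\emph{Claim 1. If a link lies in a row not containing $\theta$, then $P$ uses both or neither of its outer arcs.}

\smallskip
In such a row, $P$ enters each separator from one of its two neighbours and leaves it for the other. So of the two arcs by which $P$ enters and leaves the tail $x$, exactly one joins $x$ to a separator. The same holds for the head $x'$. Hence each outer arc is used if and only if $P$ uses no arc between $x$ and $x'$. This proves the claim.

\medskip
\noindent\emph{Claim 2. If $P$ leaves row $i$ by an outer arc, then the next row it enters is not a row $j$ with $j>i$.}

\smallskip
Suppose that it is. Then $P$ passes from a link of row $i$ to a link of row $j$, either through one clause node or through a path of $Z$ from $Z_{v_i}$ to $Z_{v_j}$. In the second case $Z_{v_i}$ and $Z_{v_j}$ are single vertices by~\eqref{eq:order}. Since $P$ enters and leaves a node or a vertex at most once, in both cases it uses exactly one outer arc of each of the two links. By Claim~1, $\theta$ lies in both rows, which is absurd. This proves the claim.

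\medskip
We show by induction that $P$ visits $J_0$, row $1$, $J_1,\dots,$ row $n$, $J_n$ in this order, and runs through each row from one end to the other. Suppose that this holds up to $J_{i-1}$. As $P$ has not yet met $J_i$, it proceeds to an end $y$ of row $i$.

Suppose that $P$ goes from $y$ directly to $J_i$. The separator next to $y$ can then be entered only from its other neighbour, and cannot be left. The other end of the row can be entered only from the separator next to it, and cannot be left either. So $P$ ends in two different nodes, a contradiction.

Thus $P$ moves into the row. If it takes an outer arc, then it must later enter the head of a link, since it still has to reach $J_i$. The first such head is not in an earlier row, as those have been traversed, and it is not in a later row by Claim~2. Row $i$ has at most one link for each clause and at most one link attached to $Z$, so $P$ returns to the head of the link which it left. Hence $P$ can only move between consecutive nodes of the row, until it reaches the other end and goes to $J_i$. This completes the induction.

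Declare $\xi_i$ true if $P$ runs through row $i$ from left to right. Each clause node is visited between the tail and the head of one of its links, so this assignment satisfies $\Phi$. Let $U$ be the corresponding admissible set. By (G1), $P$ uses the outer arcs of the link of $v_i$ if and only if $\xi_i$ is false. Between these arcs it follows a path of $Z$ from the first to the last vertex of $Z_{v_i}$, and the only such path is $Z_{v_i}$ itself.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
(a) Let $P$ start at $\rho$. If $P$ misses a node, then $|P|\le\nu h\le M$. Otherwise, by Lemma~\ref{lem:rigid}, $P$ has at most $M$ vertices up to the end of $J_n$. The remainder $P'$ of $P$ is empty or is a path of $Z$ which starts in $X$ and projects into $\Gamma[U]$, where $U$ is admissible. By Lemma~\ref{lem:core-bound} we have $|P'|\le W+1$, so $|P|\le E$. If $P$ ends outside $T$, then $|P'|\le1$, because no arc of $Z$ enters $X$. In that case $|P|\le M+1=E-W\le E-w$.

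(b) Distinct paths $Z_v$ with $v$ in the same cell are completely joined, so $A$ meets at most $k$ of them. Choose a set $B$ which consists of exactly $k$ vertices from each cell and contains every $v$ for which $Z_v$ meets $A$. Let $Q$ be given by Lemma~\ref{lem:core-choice}, and take a satisfying assignment corresponding to $U=V(Q)\cup B$.

Starting at $\rho$, run through the rows in turn, going from left to right exactly when the variable is true. Visit each clause node from the link of one of its true literals, and pass through $Z_{v_i}$ whenever $i\le N$ and $\xi_i$ is false. We reach the end of $J_n$ after exactly $M$ vertices, without meeting any $Z_v$ with $v\in U$. Now continue along the paths $Z_v$ with $v\in V(Q)$, in the order of $Q$. The resulting path has order $E$ and avoids $A$.
\end{proof}

\section{The blocks}\label{sec:blocks}

A \emph{timing} of a digraph is a choice of integers $\sigma(v)<\tau(v)$ for each vertex $v$ such that
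\begin{equation}\label{eq:timing}
|P|\le\tau(v)-\sigma(u)\qquad\text{for every path $P$ from $u$ to $v$.}
\end{equation}
The interval $(\sigma(v),\tau(v)]$ is the \emph{window} of $v$. A path attaining equality in~\eqref{eq:timing} is \emph{tight}, and its \emph{span} is $(\sigma(u),\tau(v)]$.

A \emph{$(k,w,g)$-block} is an oriented graph $H$ on at most $g$ vertices, with a timing and a set $T\subseteq V(H)$, such that
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item the windows of the vertices of $T$ lie in $(-g,w]$, and all other windows lie in $(-g,0]$;
\item for every $A\subseteq T$ with $\omega(A)\le k$, some tight path avoids $A$ and has a span containing $(0,w]$.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
There is a $(k,w,g(k,w))$-block for all $k,w\ge1$, and there is a $(1,1,14)$-block.
\end{lemma}

\begin{proof}
Take $G(k,w)$ and put $g=g(k,w)$. Let $\tau=w$ on $T$ and $\tau=0$ elsewhere. Let $\sigma(\rho)=w-E$ and $\sigma=-g$ elsewhere. Proposition~\ref{prop:gadget}(a), applied to the one-vertex path $\rho$, gives $\sigma(\rho)<0$, and $\sigma(\rho)\ge-g$ since $E\le g$. Inequality~\eqref{eq:timing} holds by Proposition~\ref{prop:gadget}(a) for paths starting at $\rho$, and it holds for all other paths because $|V(G)|\le g$. Property (B1) is clear. A path given by Proposition~\ref{prop:gadget}(b) ends in $T$, so it is tight with span $(w-E,w]$. This gives (B2).

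For the second block we use~\cite[Lemmas~2.1 and~2.2]{AWZ}. They provide an oriented graph on $14$ vertices, with disjoint vertex sets $X$ and $T$, where $T$ induces a directed triangle, such that the following hold. Paths starting in $X$ have order at most $12$, and at most $11$ if they end outside $T$. For each $t\in T$, some path of order $12$ from $X$ to $T$ avoids $t$. Put $\tau=1$ on $T$ and $\tau=0$ elsewhere, and put $\sigma=-11$ on $X$ and $\sigma=-14$ elsewhere. Then \eqref{eq:timing}, (B1) and (B2) follow as before.
\end{proof}

From now on, the word \emph{block} refers only to the blocks of Lemma~\ref{lem:blocks}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\ell$, and take the disjoint union of the following oriented graphs with their timings:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item single vertices $z_1,\dots,z_\ell$, where $z_i$ has window $\{i\}$;
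\item for each $(k,w,g)$-block and each integer $j$ with $g\le j\le\ell-w$, a copy of the block in which $j$ is added to $\sigma$ and $\tau$;
\item for each copy in (D2), its \emph{mirror image}, obtained by reversing all arcs and replacing $(\sigma,\tau)$ by $(\ell-\tau,\ell-\sigma)$.
\end{enumerate}
All windows lie in $[\ell]$. We obtain $D_\ell$ by adding the arc $uv$ whenever $\tau(u)\le\sigma(v)$. Since $k,w,j,g\le\ell$ in (D2), the digraph $D_\ell$ has $O(\ell^4)$ vertices.

\begin{lemma}\label{lem:lambda}
The digraph $D_\ell$ is an oriented graph and $\lambda(D_\ell)=\ell$.
\end{lemma}

\begin{proof}
Cut a path of $D_\ell$ at the added arcs. Each piece satisfies~\eqref{eq:timing}, and $\tau(u)\le\sigma(v)$ at each cut $uv$. Summing over the pieces shows that the whole path satisfies~\eqref{eq:timing}. Hence $\lambda(D_\ell)\le\ell$, and the path $z_1\cdots z_\ell$ gives equality. If $uv$ is an added arc, then $vu$ is not an arc, since otherwise~\eqref{eq:timing} would give $2\le\tau(u)-\sigma(v)\le0$.
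\end{proof}

Now fix $q\in[\ell]$ and a set $A$ with $\omega(A)\le q$. Put
\[
\alpha_i=\omega(\{v\in A:\tau(v)\le i\})\quad(0\le i<\ell),\qquad\alpha_\ell=q.
\]
Then $0=\alpha_0\le\dots\le\alpha_\ell$. The \emph{load} of an interval $(i,j]\subseteq[\ell]$ is $\alpha_j-\alpha_i$. A time $i\in[\ell]$ is \emph{free} if $\{i\}$ has load $0$, and \emph{busy} otherwise. A vertex whose window lies in $(i,j]$ is an out-neighbour of every vertex $v$ with $\tau(v)\le i$. Consequently,
\begin{equation}\label{eq:load}
\text{if all windows of $A'\subseteq A$ lie in an interval $I$, then $\omega(A')$ is at most the load of $I$.}
\end{equation}
In particular, $z_i\notin A$ whenever $i$ is free.

Let $I$ and $I'$ be subintervals of $[\ell]$ such that $I'$ comes immediately before or immediately after $I$. We call the pair $(I,I')$ \emph{passable} if all times in $I'$ are free and there is a $(k,|I|,|I'|)$-block with $k$ at least the load of $I$.

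\begin{lemma}\label{lem:pass}
Let $(I_1,I_1'),\dots,(I_r,I_r')$, where $r\ge0$, be passable pairs such that the sets $I_j\cup I_j'$ are pairwise disjoint. If at most $t$ busy times lie outside $I_1\cup\dots\cup I_r$, then $\lambda(D_\ell-A)\ge\ell-t$.
\end{lemma}

\begin{proof}
For each $j$, one of the copies in (D2) or (D3) of the relevant block has the windows of its set $T$ inside $I_j\cup I_j'$ and all other windows inside $I_j'$, with $I_j$ in the role of $(0,w]$. By~\eqref{eq:load}, $A$ meets this copy only in $T$, and $\omega(A\cap T)\le k$. So by (B2) the copy contains a tight path which avoids $A$ and whose span contains $I_j$ and lies in $I_j\cup I_j'$.

Take these $r$ paths, together with the one-vertex path $z_i$ for each free time $i$ outside their spans. All these paths are vertex-disjoint and avoid $A$. Their spans are pairwise disjoint and cover at least $\ell-t$ times. The added arcs join the paths, in the order of their spans, into one path of order at least $\ell-t$.
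\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lambda}, only (a) and (b) remain. We start with the easier one.

(b) If there are fewer than $q$ busy times, apply Lemma~\ref{lem:pass} with $r=0$. Otherwise there are exactly $q$ busy times, each of load $1$. The $\ell-q>13(q+1)$ free times form at most $q+1$ maximal intervals, so some busy time is immediately preceded or followed by $14$ free times. This gives a passable pair for the $(1,1,14)$-block, and Lemma~\ref{lem:pass} applies with $t=q-1$.

(a) Let $d=\min\{q,\lfloor c\sqrt{\log(\ell/q)}\rfloor\}$, where $c$ is chosen below. If $d=0$, or if some time has load greater than $d$, then there are at most $q-d$ busy times, and Lemma~\ref{lem:pass} applies with $r=0$. So assume that $d\ge1$ and that every time has load at most $d$.

Repeatedly cut off from $[\ell]$ the shortest initial interval of load at least $d$, and attach any final remainder to the last interval. This splits $[\ell]$ into at most $q$ intervals, each of load between $d$ and $k:=3d$. One of them, say $L$, satisfies
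\[
|L|\ge\ell/q\ge2^{d^2/c^2}.
\]
At most $q-d$ busy times lie outside $L$. It therefore suffices to cover all busy times of $L$ by passable pairs as in Lemma~\ref{lem:pass}.

Define an increasing sequence by $t_0=1$ and $t_{i+1}=2g(k,(k+1)t_i)$. Fix an absolute constant $K\ge1$ with $2+3C+C\log(4K)\le K$. We claim that $t_i\le2^{Kki}$ for all $i\le k+2$. Indeed, if this holds for some $i\le k+1$, then $\log(2(k+1)t_i)\le4Kk^2\le4K\cdot4^k$, and so
\[
t_{i+1}/t_i\le2(k+1)(4K\cdot8^k)^C\le2^{Kk}.
\]
In particular, $t_{k+2}\le2^{3Kk^2}=2^{27Kd^2}$. Choosing $c=(27K)^{-1/2}$, we get $|L|\ge t_{k+2}$.

Call a maximal interval of free times within $L$ a \emph{gap}. There are at most $k+1$ gaps, so for some $i\in\{0,\dots,k+1\}$ no gap has a length $x$ with $t_i\le x<t_{i+1}$. Delete from $L$ the \emph{long} gaps, meaning those of length at least $t_{i+1}$, and let $I_1,\dots,I_r$ be the maximal intervals which remain. They contain all busy times of $L$. Each of them has load at most $k$, and
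\[
|I_j|\le k+(k+1)(t_i-1)<(k+1)t_i<t_{i+1}\le|L|.
\]
Thus $I_j\ne L$, and so $I_j$ borders on a long gap. Choose $I_j'$ in this gap, next to $I_j$, with $|I_j'|=g(k,|I_j|)$. Since $g(k,w)$ is increasing in $w$, we have $|I_j'|\le t_{i+1}/2$, and hence intervals chosen at opposite ends of one long gap are disjoint. The pairs $(I_j,I_j')$ are passable, and Lemma~\ref{lem:pass} gives $\lambda(D_\ell-A)\ge\ell-q+d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $q=\lfloor\frac c2\sqrt{\log\ell}\rfloor$. For large $\ell$ we have $q\ge1$ and $\log(\ell/q)\ge\frac14\log\ell$, so the minimum in Theorem~\ref{thm:main}(a) equals $q$. Hence no set $A$ with $\omega(A)\le q$ is a transversal, which is the first assertion. The second follows from Theorem~\ref{thm:main}(b), because $\omega(A)\le\lambda(A)$ and the DPPC is symmetric in $q$ and $\ell-q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

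A set $A\subseteq V(H)$ \emph{absorbs} a digraph $H$ if every vertex of $H-A$ has an out-neighbour in $A$. The first lemma is a variant of~\cite[Lemma~3.1]{HLNT}.

\begin{lemma}\label{lem:absorb}
If every strong component of $H$ has at most $n$ vertices, then $H$ is absorbed by a set $A$ with $\lambda(A)\le\log(n+1)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is non-empty. First let $|V(H)|\le n$, and use induction on $n$. Build a stable set $S$ as follows: repeatedly add to $S$ a vertex whose in-degree in the remaining digraph is at least its out-degree, and delete it together with all its neighbours. In each step, the chosen vertex and its in-neighbours form more than half of the deleted vertices. So the set $Y$ of vertices outside $S$ with no out-neighbour in $S$ has at most $(n-1)/2$ elements. By induction, $H[Y]$ is absorbed by a set $A'$ with $\lambda(A')\le\log(n+1)-1$. The set $S\cup A'$ absorbs $H$, and a path in it can meet $S$ only in its first vertex. This settles the case $|V(H)|\le n$.

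In general, use induction on $|V(H)|$. Take a strong component which no arc leaves, and absorb it by a set $A_1$ as above. Delete $A_1$ and all vertices with an out-neighbour in $A_1$, and absorb the rest by a set $A_2$ given by induction. There is no arc between $A_1$ and $A_2$ in either direction, so $A_1\cup A_2$ is as required.
\end{proof}

To apply this lemma we need to make the strong components small. We use the following separators, obtained by a standard argument.

\begin{lemma}\label{lem:separator}
For every strong digraph $H$ and every $X\subseteq V(H)$, there is a path $P$ of $H$ such that each strong component of $H-V(P)$ contains at most half of $X$.
\end{lemma}

\begin{proof}
Suppose not. For each path $P$, let $H(P)$ be the unique strong component of $H-V(P)$ containing more than half of $X$, and put $H(\emptyset)=H$. Among the paths $P$ whose last vertex $v$ lies in $H(P-v)$, choose one of maximum order; every one-vertex path qualifies. We have $H(P)\subseteq H(P-v)$. Extend $P$ by a shortest path of $H(P-v)$ from $v$ to $H(P)$. This gives a longer path $P'$ which meets $H(P)$ only in its last vertex $v'$. Then $H(P'-v')=H(P)$, contrary to the choice of $P$.
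\end{proof}

The next lemma is a directed analogue of the fact that graphs of bounded degree and bounded treewidth have $2$-colourings with small monochromatic components~\cite{ADOV,DO}, and its proof adapts the tree-partition argument behind that fact. Note that the in-degrees are not restricted.

\begin{lemma}\label{lem:colour}
Let $\ell\ge2$ and $p=\ell(\ell-1)$. Let $H$ be a digraph with $\lambda(H)\le\ell$ and maximum out-degree at most $\ell-1$, and let $X\subseteq V(H)$ with $|X|\le4p$. Then $V(H)$ has a $2$-colouring in which $X$ is monochromatic and every strong component of each colour class has at most $8p$ vertices.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$, and we may assume that $X\ne\emptyset$. We enlarge a set $B$ step by step, starting with $B=X$. For a strong component $Y$ of $H-B$, let $x(Y)$ be the number of vertices of $Y$ with an in-neighbour in $B$, and put
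\[
\Psi=\sum_Y\max\{0,\ x(Y)-2p\}.
\]
Initially $\Psi\le4p(\ell-1)$.

Suppose that some $Y$ has $x=x(Y)>4p$. Apply Lemma~\ref{lem:separator} to $Y$ and these $x$ vertices, and add the resulting path $P$ to $B$. At first count only the out-neighbours of the old set $B$. Then the term $x-2p$ of $\Psi$ is replaced by terms whose sum is at most $x-4p$. Indeed, this is clear if none or at least two of the new terms are positive, and a single positive term is at most $x/2-2p\le x-4p$. The out-neighbours of $P$ number at most $p$, so they raise $\Psi$ by at most $p$. Altogether $\Psi$ drops by at least $p$.

Hence after at most $4(\ell-1)$ steps we have $x(Y)\le4p$ for all $Y$, and $|B|\le4p+4(\ell-1)\ell=8p$. Colour $B$ red. Colour each strong component $Y$ of $H-B$ by induction, in such a way that its vertices with an in-neighbour in $B$ are blue. No arc goes from $B$ to a red vertex outside $B$. So a monochromatic strong subdigraph lies either in $B$ or in one of the components $Y$, and in both cases it has at most $8p$ vertices.
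\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) If $\ell=1$, take $A=V(D)$. Let $\ell\ge2$, and let $H$ be the subdigraph of $D$ induced by the last vertices of the longest paths. A longest path contains all out-neighbours of its last vertex. It follows that $H$ has maximum out-degree at most $\ell-1$, and that every set which absorbs $H$ is a terminal transversal of $D$.

Let $V_1$ and $V_2$ be the colour classes given by Lemma~\ref{lem:colour} with $X=\emptyset$. By Lemma~\ref{lem:absorb}, $H[V_1]$ is absorbed by a set $A_1$ with $\lambda(A_1)\le\log(8p+1)\le2\log\ell+3$. Similarly, the subdigraph induced by the vertices of $V_2$ with no out-neighbour in $A_1$ is absorbed by a set $A_2$ with $\lambda(A_2)\le2\log\ell+3$. Then $A_1\cup A_2$ absorbs $H$. No arc goes from $A_2$ to $A_1$, so $\lambda(A_1\cup A_2)\le4\log\ell+6$.

(b) Let $k=\lfloor\log(\ell-1)/C\rfloor$, which is positive for large $\ell$. The gadget $G(k,1)$ has at most $2^{Ck}<\ell$ vertices. Add a path on $\ell-E$ new vertices and an arc from its last vertex to $\rho$. By Proposition~\ref{prop:gadget}, the longest paths of the resulting oriented graph have order $\ell$ and end in $T$, and every $A\subseteq T$ with $\omega(A)\le k$ misses one of them. So every terminal transversal has clique number greater than $k$.
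\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
For $q=1$ and $\ell\ge28$, the proof of Theorem~\ref{thm:main}(b) needs only the vertices $z_i$ and one copy of the $(1,1,14)$-block for each time $i$: the copy from (D2) if $i\ge15$, and the one from (D3) if $i\le14$. These induce an oriented graph with $15\ell$ vertices and no stable transversal. For $\ell=28$ it has $420$ vertices, compared with $868$ in~\cite{AWZ}.
\end{remark}

Let $\varphi(\ell)$ be the least integer such that every digraph with $\lambda=\ell$ has a transversal $A$ with $\lambda(A)\le\varphi(\ell)$. For large $\ell$ we have shown that
\[
\tfrac c2\sqrt{\log\ell}\le\varphi(\ell)\le4\log\ell+6.
\]
The square root appears because the proof of Theorem~\ref{thm:main}(a) may pass through $k+2$ scales, each of which costs a factor $2^{O(k)}$. On the other side, Theorem~\ref{thm:upper}(b) shows that an upper bound of order $o(\log\ell)$ would have to use vertices at which no longest path ends.

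\begin{question}
Is $\varphi(\ell)=\Theta(\log\ell)$?
\end{question}

Our counterexamples to the DPPC need a long interval of free times, and there need not be one when $q$ is close to $\ell/2$. They do not settle the following case, and they say nothing about the Path Partition Conjecture for undirected graphs.

\begin{question}
Does every digraph $D$ have a set $A$ with $\lambda(A)\le\lfloor\lambda(D)/2\rfloor$ and $\lambda(D-A)\le\lceil\lambda(D)/2\rceil$?
\end{question}

\end{document}
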